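\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oY}{\overline{Y}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\two}{\mathbf{2}}
\DeclareMathOperator{\Bl}{Bl}

\title{Wall crossing for marked cubic surfaces by five blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cubic surface, stable pair, wall crossing, Naruki's compactification}
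\subjclass{Primary 14J10; Secondary 14J26, 14D22}

\begin{document}

\begin{abstract}
Schock determined the compactifications of the moduli space of marked cubic surfaces by stable pairs $(S,cB)$, where $B$ is the sum of the 27 lines and $1/9<c\le 1$. There are five walls, and the moduli space changes at only one of them. We give a short proof of this theorem, including the description of the stable pairs in every chamber. We start from a family of cubics over Naruki's compactification and cross each wall by blowing up the total space. The proof uses no tropical geometry, no del Pezzo surfaces of degree 2, and no minimal model program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Labeling the lines of a smooth complex cubic surface $S$ gives a pair $(S,B)$ with $B=L_1+\dots+L_{27}$. These pairs are parameterized by the moduli space $Y=Y(E_6)$ of marked cubic surfaces. Let $Y_\times\subset Y$ be the locus of surfaces without Eckardt points, that is, without points on three lines. Since $B\sim-9K_S$, for every rational $c\in(1/9,1]$ the pairs $(S,cB)$ over $Y_\times$ are stable in the sense of Koll\'ar, Shepherd-Barron and Alexeev. We write $\oY_c$ for the normalization of the closure of $Y_\times$ in the moduli space of stable pairs.

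General results \cite{ABIP,MZ}, modeled on Hassett's work on curves \cite{Has}, show that $\oY_c$ and its family change only at finitely many weights, called \emph{walls}. Schock found these walls and the surfaces between them \cite{Sch}. The purpose of this paper is to give a simpler proof of his theorem. Let $\oY$ be Naruki's compactification of $Y$, and let $\wY\to\oY$ be the blowup of the intersections of its $A_1$ divisors, in order of increasing dimension.

\begin{theorem}[Schock; Theorem~\ref{thm:main} below]\label{thm:intro}
The walls in $(1/9,1]$ are exactly $1/6$, $1/4$, $1/3$, $1/2$ and $2/3$. The wall-crossing morphisms are
\[
\oY_{(\frac19,\frac16]}\xleftarrow{\sim}\oY_{(\frac16,\frac14]}\longleftarrow
\oY_{(\frac14,\frac13]}\xleftarrow{\sim}\oY_{(\frac13,\frac12]}\xleftarrow{\sim}
\oY_{(\frac12,\frac23]}\xleftarrow{\sim}\oY_{(\frac23,1]},
\]
and the second arrow is $\wY\to\oY$. The stable pairs in each chamber are those described in Sections~\ref{sec:blowups} and~\ref{sec:eckardt} and listed in Table~\ref{tab:components}.
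\end{theorem}

The walls have a direct explanation. In the family of cubics over $\oY$, the lines collide in five ways: at nodes, along quadruple lines, at special points of the cubics that are unions of three planes, along double lines, and at Eckardt points. We blow up these loci in turn. If the exceptional divisor has discrepancy $\kappa$ and has multiplicity $\mu$ in the pullback of $B$, then the blowup is crepant at $c=\kappa/\mu$. These five ratios are the walls.

The closest earlier work is the following.
\begin{itemize}
\item Hacking, Keel and Tevelev \cite{HKT} treat $c=1$. They obtain the family over $\wY$ by flattening a morphism from a tropical compactification of $Y(E_7)$, a sixfold with 1065 boundary divisors. Schock computes its fibers over each type of boundary stratum from root subsystems of $E_7$, and then lowers the weight on each fiber. This is the only earlier proof of Theorem~\ref{thm:intro} known to us. Kim's extension to unequal weights \cite{Kim} builds on it.
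\item Gallardo, Kerr and Schaffler \cite{GKS} treat $c=1/9+\epsilon$, using the family of Naruki and Sekiguchi \cite{NS}; see also \cite{FSW}. We identify the moduli spaces as they do, by showing that a classifying morphism is finite and birational.
\item The idea of raising the weight is due to Schock. In \cite[Appendix A]{Sch} he works out several examples, by blowups and contractions, and suggests that a proof can be obtained by treating the remaining surfaces likewise.
\end{itemize}

Two things make our proof short. First, we blow up over the whole four-dimensional base, along centers chosen so that nothing has to be contracted afterwards. A few local models then cover all strata at once. Second, one adjunction inequality gives ampleness in all chambers. Our last blowup is the one used in \cite{HKT}, and the pencil in Section~\ref{sec:quadruple} is a simpler form of a pencil that occurs in their flattening.

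We do not assume the main results of \cite{HKT,GKS,Sch} or the general theory of wall crossing. Besides standard tools, the inputs are classical facts about cubic surfaces, Naruki's description of $\oY$, and the general theory of moduli of stable pairs. They are stated where they are used.

\subsection{Outline}
Section~\ref{sec:comps} gives local equations for the family of cubics over $\oY$. Section~\ref{sec:blowups} constructs the five blowups and describes their fibers, and Section~\ref{sec:eckardt} lists the possible Eckardt points. We state the precise theorem in Section~\ref{sec:moduli} and prove it in Section~\ref{sec:proof}.

\section{Compactifications of the moduli space of marked cubic surfaces}\label{sec:comps}

\subsection{Naruki's compactification and its blowup}
Let $M$ be the GIT quotient of the space of cubic surfaces. The stable cubics are those with at worst nodes, and $M$ has one further point $\infty$, given by the closed orbit of $x_1x_2x_3=w^3$. The normalization $\widehat Y$ of $M$ in the function field of $Y$ is a Galois cover of degree $|W(E_6)|=51840$.

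\begin{theorem}[{\cite{Nar}; see also \cite[\S2]{DvGK}}]\label{thm:naruki}
There are 40 points of $\widehat Y$ over $\infty$, and $\oY$ is the blowup of $\widehat Y$ at these points. It is a smooth projective fourfold. The boundary $\oY\setminus Y$ has simple normal crossings and consists of the 40 exceptional divisors and 36 others, called $A_1$ divisors.
\end{theorem}

Suppose that $o\in\oY$ lies on exactly $k$ of the $A_1$ divisors, with local equations $t_1,\dots,t_k$. Over a neighborhood of $o$, the variety $\wY$ is covered by the chart in which these coordinates are replaced by
\begin{equation}\label{eq:chart}
t_1,\quad t_2/t_1,\quad\dots,\quad t_k/t_{k-1},
\end{equation}
and by its images under permutations of the indices. Thus $\wY$ is smooth, the ratios $(t_a:t_b)$ are morphisms to $\bP^1$, and these ratios separate the points over $o$.

\subsection{Lines on singular cubics}\label{sec:lines}
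We recall some classical facts \cite{BW}, \cite[Chapters 8, 9]{Dol}; see also \cite[\S2.2]{ABL}. Let $S$ be a cubic whose singularities are $k\ge1$ nodes. Projection from a node identifies its minimal resolution with the blowup of $\bP^2$ at six points $p_1,\dots,p_6$ of a smooth conic. The conic becomes the exceptional curve of that node. No three of the points coincide, and each coincident pair accounts for one further node, so $k\le4$. There is one line of $S$ through the node for each distinct $p_j$. The other lines are the chords $p_jp_l$, where a tangent is meant if $p_j=p_l$.

A line through $n$ nodes is the limit of $2^n$ of the 27 lines. We call it \emph{simple}, \emph{double} or \emph{quadruple} accordingly. The local monodromy group is $(\mathbb Z/2)^k$, generated by one reflection for each node. The lines with a given limit form an orbit. The reflection of a node moves exactly the twelve lines whose limits contain that node, and it takes each of them to a disjoint line.

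\begin{lemma}\label{lem:incidence}
Away from the nodes, the lines of $S$ meet as follows.
\begin{enumerate}
\item A quadruple line meets one other line, which is simple.
\item A double line meets lines of total multiplicity 5, none of them quadruple.
\item A simple line meets lines of total multiplicity 10.
\item A point on more than two lines lies on exactly three, all simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Project from a node on the given multiple line. A quadruple line lies over $p_1=p_2$ and meets only the tangent there. A double line lies over an unrepeated point $p_1$ and meets the five chords $p_1p_j$, distinct chords meeting it at distinct points. This proves (1) and (2). It also proves (4), since the lines through a smooth point lie in the tangent plane. For (3), a simple line $C$ has $B\cdot C=9$ and $C^2=-1$.
\end{proof}

\begin{definition}
Let $r,r'$ be nonconstant lists of two or three complex numbers. The \emph{grid plane} $\Pi(r,r')$ is $\bP^2$ with the two \emph{axes} $x=0$ and $y=0$ and the \emph{lines}
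\[
w=\alpha x+\beta y\qquad(\alpha\in r,\ \beta\in r'),
\]
counted with multiplicity. It depends on each list only up to affine substitutions. We write $\two$ for a list of length two.
\end{definition}

Lines with a common entry meet on an axis. Two lines that differ in both entries meet off the axes. Hence parts (1) and (4) of Lemma~\ref{lem:incidence} also hold on a grid plane, away from the axes.

\subsection{The family of cubics over $\oY$}
Fix $o\in\oY$ lying on exactly $k$ of the $A_1$ divisors. We work over an \'etale neighborhood $T$ of $o$, which we shrink freely. Below, $t_1,\dots,t_k$ are suitable equations of these divisors. Likewise $s$ is a suitable equation of the exceptional divisor through $o$, and $s=1$ if there is none.

\begin{proposition}\label{prop:X0}
The universal cubic extends to a flat family $\cX_0\subset\bP^3\times T$. Its lines extend to 27 families of lines, called \emph{sheets}. Their sum $\cB_0$ is a Cartier divisor of class $\cO(9)$. The fiber $(X_0,B_0)$ over $o$ has the following properties.
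\begin{enumerate}
\item If $s=1$, then $X_0$ is a cubic with $k$ nodes. Otherwise $X_0$ is the union $x_1x_2x_3=0$ of grid planes $\Pi(r_1,r_2)$, $\Pi(r_1,r_3)$, $\Pi(r_2,r_3)$, glued along their axes. Here $r_1,r_2,r_3$ are triples with sum zero, and $k$ of them have a repeated entry. Up to scaling, they are the coordinates of $o$ on the exceptional divisor $(\bP^1)^3$.
\item Along $X_0$, the total space is smooth except at $k$ \emph{nodes}, where it is
\[
yz=s(u^2-t_a^2),
\]
and, if $X_0$ is reducible, at the \emph{pivots}, where it is
\[
yz=su.
\]
In the reducible case the nodes and pivots are the points of the axes given by the repeated and the unrepeated entries of the $r_j$, respectively. A sheet through a node contains $\{y=z=u=t_a=0\}$. A sheet through a pivot contains $\{y=z=u=s=0\}$.
\item The sign change $t_a\mapsto-t_a$, with the identity on $\bP^3$, is an involution $\sigma_a$ of $\cX_0$ preserving the coordinates $y,z,u$ at the nodes. It moves exactly the sheets $\cL$ through the $a$th node, and then $\cL$ and $\sigma_a\cL$ are disjoint over $Y$. The sheets containing a given line of $X_0$ form one orbit of the group generated by the $\sigma_a$.
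\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Irreducible fibers.} Let $S$ be the stable cubic under $o$, and take a Luna slice at $S$ \cite{Lun}. By the Morse lemma, the family over the slice is $yz=u^2-\delta_a$ near the $a$th node. The $\delta_a$ are part of a coordinate system, because at most four points impose independent conditions on cubics. By the description of the monodromy, the normalized cover that marks the lines is locally $T=\{\delta_a=t_a^2\}$.

The germ of $\widehat Y$ at $o$ is the quotient of $T$ by a group of automorphisms of $S$ that preserve every line. This group is trivial. That is classical if $k=0$. If $k>0$, such an automorphism fixes a node and at least three points of its conic, so it acts trivially on the plane of projection. Hence $T$ is \'etale over $\oY$.

The relative scheme of lines is finite over the normal base $T$, so the 27 lines extend. The remaining assertions of (1)--(3) follow from Section~\ref{sec:lines}. In particular a sheet moved by $\sigma_a$ passes through the $a$th node in every fiber over $t_a=0$.

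\emph{Reducible fibers.} Let $r_1,r_2,r_3$ be triples with sum zero, and let $P_j(w)=w^3+g_jw+h_j$ have the entries of $r_j$ as its roots. Consider
\begin{equation}\label{eq:cusp}
x_1x_2x_3=s\Bigl(w^3+\sum_{j=1}^3(g_jx_j^2w+h_jx_j^3)\Bigr).
\end{equation}
(This family also appears in \cite{Chu}, and the slice below in \cite[\S2.5]{ABL}.) The monomials $x_j^2w,x_j^3$ span a complement to the Jacobian ideal of $x_1x_2x_3-w^3$ in degree 3. So for $s=1$ the coefficients $(g_j,h_j)$ give a Luna slice at this cubic, whose stabilizer is $\mathbb G_m^2\rtimes S_3$. The quotient of the space of triples by $\mathbb G_m^2$ is the cone $V=\{r_1\otimes r_2\otimes r_3\}$ over $(\bP^1)^3$. Therefore $(M,\infty)$ is the quotient of $(V,0)$ by a group of order $6^3\cdot6=1296$.

Choose nonzero representatives $r_j$ locally on $(\bP^1)^3$. Near a repeated entry take $(1+t_a,1-t_a,-2)$, up to order. Together with $s$ they form a chart of $\Bl_0V$, mapping to $s\,r_1\otimes r_2\otimes r_3$. Replacing $x_3$ by $sx_3$ shows that \eqref{eq:cusp} represents the corresponding point of $M$ when $s\ne0$.

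Along $s=0$, the total space of \eqref{eq:cusp} is singular only at the points of the $j$th axis where $P_j(w/x_j)=0$. Near the first axis put $x_1=1$. The terms involving $x_2,x_3$ form a quadratic form in $x_2,x_3$, with functions as coefficients, which is congruent to $x_2x_3$ modulo $s$. Factoring it gives
\[
yz=sP_1(w),\qquad (y,z)\equiv(x_2,x_3)\bmod s.
\]
Absorbing a unit into $z$ gives the equations in (2). It follows that the nearby fibers are singular exactly over $st_1\cdots t_k=0$.

We next construct the sheets. For $j=1,2$ choose an entry $\alpha_j$ of $r_j$ and put $\rho_j=P_j'(\alpha_j)$. With unknowns $m_j,n_j$, we look for a line $w=w_1x_1+w_2x_2$, $x_3=s\ell$, where
\[
w_j=\alpha_j+\rho_jm_j,\qquad \ell=\rho_1n_1x_1+\rho_2n_2x_2.
\]
It lies on \eqref{eq:cusp} if
\begin{align*}
x_1x_2\ell={}&P_1(w_1)x_1^3+w_2P_1'(w_1)x_1^2x_2+w_1P_2'(w_2)x_1x_2^2+P_2(w_2)x_2^3\\
&+s^2\ell^2(g_3w+h_3s\ell).
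\end{align*}
We have
\[
P_j(w_j)=\rho_j^2(m_j+3\alpha_jm_j^2+\rho_jm_j^3),\qquad
P_j'(w_j)=\rho_j(1+6\alpha_jm_j+3\rho_jm_j^2).
\]
So the four coefficient equations are divisible by $\rho_1^2,\rho_1,\rho_2,\rho_2^2$, respectively. After division they have, for $s=0$, the solution $m_1=m_2=0$, $n_1=\alpha_2$, $n_2=\alpha_1$, with triangular invertible Jacobian. This solution extends uniquely by the implicit function theorem. Over $s=0$ the line is
\begin{equation}\label{eq:limit}
x_3=0,\qquad w=\alpha_1x_1+\alpha_2x_2.
\end{equation}
Wherever $\rho_1=0$ it contains the point $(x_1:x_2:x_3:w)=(1:0:0:\alpha_1)$. Permuting the indices gives 27 sheets with the incidences in (1) and (2). Part (3) holds because $\sigma_a$ exchanges the two colliding roots, and is the monodromy reflection at a general point of $t_a=0$.

The sheets are labeled by their limits \eqref{eq:limit}, independently of the chart. This marking lifts $(V,0)\to(M,\infty)$ to $\widehat Y$ on a dense open set, hence everywhere by normality. Each germ of $\widehat Y$ over $\infty$ has degree $51840/40=1296$. So the lift is finite of degree one, and is an isomorphism of normal germs. Our charts are therefore \'etale charts of $\oY$.

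\emph{The divisor $\cB_0$.} Let $H$ be a hyperplane section. Then $\cB_0-9H$ is linearly equivalent to a divisor not dominating $T$. The only prime divisors of this kind that are not pullbacks from $T$ are the three families of planes over $s=0$. Let $d_1,d_2,d_3$ be their coefficients. Intersecting with a general line of each plane gives $2d_1=d_2+d_3$ and its permutations. So $d_1=d_2=d_3$, and $\cB_0-9H$ is linearly equivalent to a pullback from $T$.
\end{proof}

\section{The five blowups and their fibers}\label{sec:blowups}

Put $\wT=T\times_{\oY}\wY$ and fix $\tilde o\in\wT$ over $o$. We will construct a family $\cX_1$ over $T$ and families $\cX_2,\dots,\cX_5$ over a neighborhood of $\tilde o$. The strict transforms of the sheets are again called sheets, and $\cB_i$ is their sum. We write $K_i$ for the relative canonical class and $(X_i,B_i)$ for the fiber over $o$ or $\tilde o$.

A \emph{line} of $X_i$ is an irreducible component of $B_i$, and its multiplicity is its coefficient. On a component of $X_i$, we write $\Delta$ for the curve along which it is glued to the other components. An \emph{Eckardt point} is a smooth point of $X_i$ on three simple lines.

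\begin{proposition}\label{prop:blowups}
For $1\le i\le5$ there is a blowup $f_i:\cX_i\to\cX_{i-1}$, where for $i=2$ the target is first pulled back to $\wT$. It has connected fibers and is an isomorphism over $Y_\times$. With the numbers in Table~\ref{tab:blowups}, the following hold.
\begin{enumerate}
\item The family $\cX_i$ is flat with Gorenstein fibers, and its sheets are flat. For a Cartier divisor $E_i$ with $-E_i$ relatively ample,
\begin{equation}\label{eq:crepant}
K_i=f_i^*K_{i-1}+\kappa_iE_i,\qquad \cB_i=f_i^*\cB_{i-1}-\mu_iE_i.
\end{equation}
\item The fiber $X_i$ is reduced, has smooth components, and is nodal in codimension one. On each component, $\Delta$ has simple normal crossings. The lines are smooth rational curves, transversal to each other and to $\Delta$, and they avoid the singular points of $\Delta$.
\item Every line has multiplicity at most $\nu_i$. On each component, $B_i$ has multiplicity at most $\nu_i'$ at every point of $\Delta$. Off $\Delta$, only Eckardt points lie on more than two lines, and $X_5$ has no Eckardt points.
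\end{enumerate}
\end{proposition}

\begin{table}[ht]
\caption{The five blowups.}\label{tab:blowups}
\begin{tabular}{|c|l|c|c|c|c|c|}
\hline
$i$&Center&$\kappa_i$&$\mu_i$&$\kappa_i/\mu_i$&$\nu_i$&$\nu_i'$\\
\hline\hline
0&&&&&4&6\\
1&nodes&1&6&$1/6$&4&4\\
2&quadruple lines&1&4&$1/4$&2&3\\
3&pivots&1&3&$1/3$&2&2\\
4&double lines&1&2&$1/2$&1&1\\
5&Eckardt points&2&3&$2/3$&1&1\\
\hline
\end{tabular}
\end{table}

By Section~\ref{sec:comps}, parts (2) and (3) also hold for $i=0$, except at the nodes of an irreducible cubic. The rest of this section proves the proposition. At each step we give the new components with their lines and gluing curves, from which (2) and (3) are read off. Flatness always comes from the same criterion: a morphism from a Cohen--Macaulay scheme to a smooth variety is flat if its fibers have the expected dimension.

Three of the steps are instances of the next lemma.

\begin{lemma}\label{lem:cone}
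Let $t$ be a coordinate on a smooth base. Suppose that near a point $p$ of a fiber $X$, a family is given by $G(y,z,u,t)=0$, where $G$ is one of the forms
\[
yz-s(u^2-t^2),\qquad yz-tu,\qquad y+z+u-t,
\]
of degree $d=2,2,1$ in $(y,z,u,t)$. Here $s$ is $1$ or another coordinate on the base. Suppose that $n$ sheets pass through $p$, that their sum is Cartier, and that each is smooth over the base and contains $N=\{y=z=u=t=0\}$.

Then the blowup along $N$ is flat with Gorenstein fibers and flat sheets, and \eqref{eq:crepant} holds with $(\kappa,\mu)=(3-d,n/d)$. The new fiber is $\Bl_pX\cup Q$, where $Q=\{G=0\}\subset\bP^3$ is glued along its plane section $t=0$. Each of the $n$ sheets cuts out a straight line on $Q$. This line meets $t=0$ only at the point given by the tangent direction of the sheet in $X$.
\end{lemma}

\begin{proof}
The total space is a family of cones with vertex $N$. Its blowup is the line bundle $\cO(-1)$ over the integral hypersurface $E=\{G=0\}\subset\bP^3\times N$, so it is Gorenstein. On it $t=\xi\eta$, where $\eta$ defines $E$ and $\xi$ is the homogeneous coordinate corresponding to $t$. The fiber is the union of $\{\xi=0\}=\Bl_pX$ and $\{\eta=0\}=Q$, and flatness follows.

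In a sheet, $N$ is cut out by $t$ and a coordinate along the fibers. So the blown-up sheet is flat, and its new component is the projectivized normal plane of $N$ in the sheet. This is the stated line. Adjunction gives $\kappa=3-d$. The new boundary restricts to $\cO_Q(\mu)$ and has degree $n$, so $\mu d=n$.
\end{proof}

\subsection{Nodes}\label{sec:nodes}
Apply Lemma~\ref{lem:cone} at every node, with $t=t_a$ and $n=12$. This defines $\cX_1$ and gives $(\kappa_1,\mu_1)=(1,6)$. The involutions lift to $\cX_1$. Let $Q_a$ be the new quadric at the $a$th node, and write $t_a=\xi_a\eta_a$ as in the proof above. The involution $\sigma_a$ fixes $\{\xi_a=0\}$ pointwise.

If $X_0$ is irreducible, it is replaced by its minimal resolution, and $Q_a\cong\bP^1\times\bP^1$ is attached along its diagonal. The involution $\sigma_a$ fixes the diagonal and exchanges the two rulings. So the twelve lines of $Q_a$ are the two rulings through each of $p_1,\dots,p_6$.

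If $X_0$ is reducible, then $Q_a=\{yz=0\}$ is a pair of planes. Suppose the node is on the first axis. By \eqref{eq:limit}, the lines of the plane $z=0$ are $u=\pm t_a+\beta y$ with $\beta\in r_2$, and similarly for the other plane. Thus
\[
Q_a=\Pi(\two,r_2)\cup\Pi(\two,r_3).
\]
Each of these planes is glued along one axis to the exceptional curve of an old plane, and they share the other axis. On the shared axis lie two points $y=z=0$, $u=\pm t_a$. At each, the total space and the six sheets through it have the same form as at a pivot, so we call these points pivots too. Now every one of the three axes, with its extension into $Q_a$, carries three pivots.

In both cases $\cX_1$ is smooth along $X_1$ away from the pivots. The other points of $\Delta\cap B_1$ are the ends of the old double and quadruple lines, where $B_1$ has multiplicity 2 or 4 on each side.

\subsection{Quadruple lines}\label{sec:quadruple}
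There is one quadruple line for each pair of nodes. In $X_1$ these lines are pairwise disjoint and miss the pivots, so we may treat them separately. Let $C$ be the one joining $Q_1$ to $Q_2$. It is a $(-1)$-curve on a component $Z$.

Let $y$ be the equation of one sheet $\cL$ through $C$. Near $C$, the component $Z$ is cut out transversally by $\xi_1,\xi_2$ and the two coordinates of $T$ other than $t_1,t_2$. Therefore
\[
\Gamma=\{y=\xi_1=\xi_2=0\}
\]
is smooth of codimension three, with fiber $C$. It is fixed pointwise by $\sigma_1$ and $\sigma_2$, so it lies in all four sheets through $C$. Let $\cX'$ be the blowup of $\cX_1$ along $\Gamma$. Write
\[
(y,\xi_1,\xi_2)=\varepsilon\,(v,v_1,v_2),
\]
where $\varepsilon$ defines the exceptional divisor $E$.

The sections $\eta_1,\eta_2$ restrict to homogeneous coordinates on $C$. Hence the divisors $\{\xi_a=0\}$ have degree $-1$ on $C$, as do the four sheets. The normal bundle of $\Gamma$ thus restricts to $\cO_C(-1)^3$. So the part of $E$ over $C$ is $C\times\bP^2$, and each of the four sheets cuts it in a linear form in $v,v_1,v_2$ with \emph{constant} coefficients.

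The sheet $\sigma_a\cL$ agrees with $\cL$ along $\xi_a=0$ and is transversal to $\cL$ on $Q_a$. Its equation is therefore $v=v_a$, after rescaling $v_a$. The sheet $\sigma_1\sigma_2\cL$ agrees with $\sigma_2\cL$ along $\xi_1=0$ and with $\sigma_1\cL$ along $\xi_2=0$. So the four sheets are
\begin{equation}\label{eq:four}
v=0,\qquad v=v_1,\qquad v=v_2,\qquad v=v_1+v_2.
\end{equation}
They make $\bP^2$ a grid plane $\Pi(\two,\two)$.

The family $\cX'\to T$ has the threefold $C\times\bP^2$ in a fiber. This is the reason the base must change. Put $T'=\{\tau_2t_1=\tau_1t_2\}\subset T\times\bP^1$. Since $t_a=\varepsilon v_a\eta_a$, we can divide the equation of $T'$ by $\varepsilon$ and define
\begin{equation}\label{eq:pencil}
\cX''=\{\tau_2v_1\eta_1=\tau_1v_2\eta_2\}\subset\cX'\times\bP^1.
\end{equation}
Away from $E$ this is $\cX_1\times_TT'$. Near $E$ it is a hypersurface in a smooth variety.

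To find its fiber over $(o,\tau)\in T'$, assume by symmetry that $\tau_2=1$, and set the other two coordinates of $T$ to zero. In the resulting smooth fourfold, $\varepsilon v_1v_2\eta_1\eta_2=0$ has simple normal crossings, and the fiber is
\[
\varepsilon v_2\eta_2=0,\qquad v_1\eta_1=\tau_1v_2\eta_2.
\]
At a point where $\eta_1\neq0$ or $\tau_1\ne0$, eliminating $v_1$ or $v_2$ shows that this surface has normal crossings. At the remaining points it is $\varepsilon v_2=v_1\eta_1=0$, a product of two at worst nodal curves. So $\cX''\to T'$ is flat with Gorenstein fibers. The sheets are Cartier near $E$ and contain no component of a fiber, so they are flat too.

The component $Z=\{v_1=v_2=0\}$ is unchanged. The quadrics $Q_1$ and $Q_2$ are blown up at the ends of $C$. The new part of the fiber is the surface \eqref{eq:pencil} in $C\times\bP^2$, which we call a \emph{bridge}. It carries the four curves \eqref{eq:four} and a \emph{fifth line}, namely its fiber over the point $(\eta_1:\eta_2)=(e_1:e_2)$ where $C$ meets a simple line. Here $e_1e_2\ne0$. There are two cases.
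\begin{itemize}
\item If $\tau_1\tau_2\ne0$, the bridge is $\bF_1$, the blowup of $\Pi(\two,\two)$ at the intersection of its axes. It is glued to $Z$ along the exceptional curve, and to $Q_1$ and $Q_2$ along the axes. The fifth line is
\begin{equation}\label{eq:fifth}
\tau_2e_1v_1=\tau_1e_2v_2.
\end{equation}
\item If $\tau_1=0$, and symmetrically if $\tau_2=0$, the bridge is \emph{broken}. It is the union of $\{\eta_1=0\}=\Pi(\two,\two)$ and $\{v_1=0\}=C\times\bP^1$. The first is glued along its axes. The second is glued along $v_2=0$, $\eta_1=0$ and $\eta_2=0$. It carries the two double lines $v=0$ and $v=v_2$, and the fifth line.
\end{itemize}

The blowup of $\Gamma$ has discrepancy 2, and the division by $\varepsilon$ lowers this by one in the adjunction formula. Four sheets contain $\Gamma$. Hence $(\kappa_2,\mu_2)=(1,4)$. By \eqref{eq:chart}, $\wT$ maps to $T'$. Pulling back to $\wT$, near every quadruple line, defines $\cX_2$.

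\subsection{Pivots}\label{sec:pivots}
Near a pivot, $\cX_2$ is pulled back from $\cX_1$. Apply Lemma~\ref{lem:cone} there over $T$, with $t=s$ and $n=6$, and pull back. This defines $\cX_3$ and gives $(\kappa_3,\mu_3)=(1,3)$.

At each of the nine pivots, both planes are blown up. The smooth quadric $yz=su$ is glued to the two exceptional curves along one ruling of each family. Each of the six lines through the pivot continues as a ruling. For a pivot on the first axis, we can take the gluing rulings to be at infinity. The lines are then $\{\beta\}\times\bP^1$ for $\beta\in r_2$ and $\bP^1\times\{\gamma\}$ for $\gamma\in r_3$.

\subsection{Double lines}\label{sec:double}
Every sheet of $\cX_3$ is Cartier, being locally pulled back from a divisor on a smooth variety. The double lines of $X_3$ are those of $X_0$, the two at each end of a quadruple line, and their continuations into broken bridges and into the quadrics at the pivots. By the descriptions above, a point of $\Delta$ on more than one sheet lies on exactly two, and these share a double line on at least one side.

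The two sheets containing a double line always have the form $\cL$ and $\cL'=\sigma_a\cL$, so they are disjoint over $Y$. Every component of $\cL\cap\cL'$ has dimension at least four and does not dominate the base. Its fiber thus has no isolated points, and is a union of double lines.

For each such pair, with equations $\varphi,\varphi'$, form the hypersurface
\[
\{\lambda'\varphi=\lambda\varphi'\}\subset\bP\bigl(\cO(\cL)\oplus\cO(\cL')\bigr).
\]
Let $\cX_4$ be the fiber product of these hypersurfaces over $\cX_3$. Its fiber is given by the same equations over $X_3$. After multiplying $\varphi'$ by a unit, there are two local forms.
\begin{enumerate}
\item[(a)] The surface $X_3$ is the product of the $y$-line with a smooth or nodal curve, and $\varphi=\varphi'=y$ on $X_3$. Then the $y$-line is replaced by the nodal curve $(\lambda-\lambda')y=0$. Where two double lines cross, this happens in both factors.
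\item[(b)] The surface $X_3$ is $\{\xi\eta=0\}\subset\bA^3_{\xi,\eta,y}$, with $\varphi=y$ and $\varphi'=y-\xi$. This is the case in which the two sheets separate on one side of $\Delta$. The equation is $\lambda\xi=(\lambda-\lambda')y$. The new fiber is $(\lambda-\lambda')y\eta=0$ where $\lambda\ne0$, and $\xi\eta=0$ where $\lambda\ne\lambda'$. The branch $\eta=0$ is blown up at the origin.
\end{enumerate}
The fiber has dimension two in all cases. So $\cX_4$ is flat with Gorenstein fibers. It is then integral, and is the blowup of the product of the ideals $(\varphi,\varphi')$. The two sheets become the disjoint divisors $\lambda=0$ and $\lambda'=0$. Hence $(\kappa_4,\mu_4)=(1,2)$, all sheets are flat, and all lines are simple.

Over each double line $C$ there is a new $\bP^1$-bundle with the three disjoint sections $\lambda/\lambda'=0,1,\infty$. It is therefore $C\times\bP^1$, and we call it a \emph{tube}. It is glued along $C\times\{1\}$ and along the fibers over the points where $C$ meets $\Delta$ or another double line. Its lines are $C\times\{0\}$, $C\times\{\infty\}$, and the fibers over the points where $C$ meets a simple line.

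Over each crossing of two double lines there is a \emph{corner} $\bP^1\times\bP^1$. It is glued to the two tubes along the rulings at $1$. Its lines are the four rulings at $0$ and $\infty$.

\subsection{The last blowup}
At an Eckardt point of $X_4$, the equations of two of the sheets are coordinates along the fibers. After multiplication by units, the equations $y,z,u$ of the three sheets therefore satisfy $y+z+u=t$ for a function $t$ on the base. This function has no zeros over $Y_\times$. Apply Lemma~\ref{lem:cone} with $n=3$, treating $t$ as an independent variable, and pull back. This blows up the intersection of the three sheets.

Doing so at every Eckardt point defines $\cX_5$ and gives $(\kappa_5,\mu_5)=(2,3)$. Each Eckardt point is blown up and a plane is attached. The gluing curve and the three lines of this plane are in general position. This completes the proof of Proposition~\ref{prop:blowups}.\qed

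\section{Eckardt points}\label{sec:eckardt}

To finish the description of $X_5$ we count the Eckardt points of $X_4$. This count is not needed for the walls or the moduli spaces.

\begin{proposition}\label{prop:eckardt}
Eckardt points occur only on the components of $X_4$ that come from the following surfaces. The possible numbers on one component are:
\begin{enumerate}
\item $0,1,2,3,4,6,9,10,18$ for a smooth cubic;
\item $0,1,2,3,4,6$ for a cubic with one node, and $0,1$ for two or three nodes;
\item $0,1,2,3$ for a plane $\Pi(r_j,r_l)$ in which neither triple has a repeated entry;
\item $0,1$ for an unbroken bridge.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is classical \cite{Seg}.

On a nodal cubic, an Eckardt point is a point off the conic on three simple chords. Projection from this point gives an involution of the conic. In this way Eckardt points correspond to the involutions that fix each repeated $p_j$ and exchange the unrepeated ones in pairs. For six distinct points, Bolza's list \cite{Bol} gives the symmetry groups $1$, $C_2$, $C_5$, $C_2^2$, $S_3$, $S_3\times C_2$, $S_4$. They contain $0,1,0,2,3,4,6$ such involutions, respectively. If $k=2$, put the repeated point at infinity; the involution can only be the reflection in the mean of the other four. If $k=3$, it is determined by its two fixed points. If $k=4$, it would have three fixed points, so there is none.

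On a grid plane, an Eckardt point is an affine relation $w=\alpha x+\beta y$, with $xy\neq0$, that matches three distinct values of $\alpha$ with three distinct values of $\beta$. If there is one, their number is the order of the affine symmetry group of a triple, which is 1, 2 or 3.

The lines \eqref{eq:four} have two crossings off the axes, one on $v_1=v_2$ and one on $v_1=-v_2$. The fifth line \eqref{eq:fifth} can pass through either but not both. On all remaining components the lines are rulings of a quadric.
\end{proof}

\section{Moduli of weighted stable pairs}\label{sec:moduli}

A pair $(X,cB)$, with $X$ projective and $B$ a sum of 27 labeled divisors, is \emph{stable} if it is semi-log-canonical (slc) and $K_X+cB$ is ample. In our situation $X$ is Gorenstein and nodal in codimension one, and $B$ is Cartier and contains no gluing curve. Then slc means that $(Z,\Delta+cB|_Z)$ is log canonical for each component $Z$ of the normalization.

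We use the following facts from \cite[Chapters 4, 8]{Kol}. Consider flat projective families with Gorenstein fibers over smooth bases, with flat labeled divisors whose sum is Cartier.
\begin{enumerate}
\item[(K1)] The locus of stable fibers is open.
\item[(K2)] A family with stable fibers defines a morphism to a projective coarse moduli space, whose points are the isomorphism classes of stable pairs with the given weight and volume.
\item[(K3)] The scheme of isomorphisms between two families with stable fibers is finite over the base. In particular, an isomorphism over a dense open set extends.
\end{enumerate}

Put $(c_0,\dots,c_6)=(\frac19,\frac16,\frac14,\frac13,\frac12,\frac23,1)$. Thus $c_i=\kappa_i/\mu_i$ for $1\le i\le5$.

\begin{theorem}\label{thm:main}
Let $0\le i\le5$. Put $Y_i=\oY$ if $i\le1$ and $Y_i=\wY$ if $i\ge2$.
\begin{enumerate}
\item The families $(\cX_i,\cB_i)$ glue to a family over $Y_i$, which is stable for every weight $c\in(c_i,c_{i+1}]$.
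\item For these weights the family induces an isomorphism $Y_i\cong\oY_c$.
\item The walls are exactly $c_1,\dots,c_5$. For $i\ge1$, the stable model of $(X_i,c_iB_i)$ is $(X_{i-1},c_iB_{i-1})$. The resulting morphism $Y_i\to Y_{i-1}$ is the blowup $\wY\to\oY$ if $i=2$, and the identity otherwise.
\item The components of $X_i$ are those in the rows of Table~\ref{tab:components} numbered at most $i$. Their lines, gluings and later blowups are as in Section~\ref{sec:blowups}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{Components of the stable pairs. Here $k$ is the number of nodes, $q=\binom k2$, $d$ is the number of broken bridges, $e$ is the number of Eckardt points of $X_4$, and $|r|$ is the number of distinct entries of $r$. The two counts refer to irreducible and reducible $X_0$.}\label{tab:components}
\small
\begin{tabular}{|c|l|c|c|l|}
\hline
$i$&New component&Irreducible&Reducible&Its form in $X_4$\\
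\hline\hline
0&cubic with $k$ nodes&1&0&minimal resolution\\
0&$\Pi(r_j,r_l)$&0&3&$\Bl_{|r_j|+|r_l|}\bP^2$\\
\hline
1&smooth quadric&$k$&0&$\Bl_{7-k}\bF_0$\\
1&$\Pi(\two,r_j)$&0&$2k$&$\Bl_{2+|r_j|}\bP^2$\\
\hline
2&unbroken bridge&$q-d$&$q-d$&$\Bl_5\bP^2$\\
2&$\bP^2$ in a broken bridge&$d$&$d$&$\Bl_4\bP^2$\\
2&$\bF_0$ in a broken bridge&$d$&$d$&$\bF_0$\\
\hline
3&quadric at a pivot&0&9&$\bF_0$\\
\hline
4&tube&$6k+2d$&$12k+2d$&$\bF_0$\\
4&corner&$4q$&$4q$&$\bF_0$\\
\hline
5&$\bP^2$&$e$&$e$&\\
\hline
\end{tabular}
\end{table}

\begin{remark}
In \cite{Sch} the strata of $\wY$ have types $a_{i_1}\cdots a_{i_l}$, where $i_1<\dots<i_l=k$ and $a_1=a$. A letter $b$ is appended when $X_0$ is reducible. By \eqref{eq:chart}, such a stratum divides the nodes into blocks of sizes $i_1,i_2-i_1,\dots$, and a bridge is broken exactly when its two nodes lie in different blocks.

By Table~\ref{tab:components}, $X_4$ has $1+7k+5q+3d$ or $12+14k+5q+3d$ components. This gives $8,20,37,59$ for types $a,a_2,a_3,a_4$, and $12,26,45,69$ for types $b,ab,a_2b,a_3b$. The maximum is 78, for type $aa_2a_3b$. These agree with the totals stated in \cite{Sch}.
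\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:slc}
The pair $(X_i,cB_i)$ is slc for $0\le c\le c_{i+1}$.
\end{lemma}

\begin{proof}
On a smooth surface, a divisor with smooth pairwise transversal branches is log canonical if its coefficients are at most 1 and their sum at each point is at most 2. Table~\ref{tab:blowups} gives $c\nu_i\le1$ and $1+c\nu_i'\le2$. Eckardt points occur only for $i\le4$, and then $3c\le2$. So Proposition~\ref{prop:blowups} settles every point except the nodes of an irreducible $X_0$. There the minimal resolution is crepant and is a log resolution. Its exceptional $(-2)$-curve meets lines of total multiplicity 12, so it has coefficient $6c\le1$.
\end{proof}

The next lemma replaces a separate computation of $K+cB$ on each kind of component.

\begin{lemma}\label{lem:lines}
If $i\ge1$ and $C$ is a line of multiplicity $m$ on $X_i$, then $(K_{X_i}+\frac1mB_i)\cdot C>0$.
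\end{lemma}

\begin{proof}
On the component containing $C$, put $R=\Delta+\frac1m(B_i-mC)$. By adjunction the degree in question is $R\cdot C-2$. We prove the stronger inequality
\[
\omega(C):=\sum_{p\in C}\min\{1,(R\cdot C)_p\}>2.
\]
Suppose that $C$ is still a line after a later blowup. Its multiplicity is unchanged, and any point of $C$ at which $R$ changes becomes a point of $\Delta$, where it contributes 1. So $\omega(C)$ does not decrease. It is therefore enough to check the lines of $X_1$, and each later line when it first appears. Each falls into one of three cases.
\begin{enumerate}
\item \emph{The line meets $\Delta$ at two points and meets another line elsewhere.} This covers quadruple lines, the lines of all grid planes, the lines \eqref{eq:four}, and the double lines of a broken bridge. Clearly $\omega(C)>2$.
\item \emph{The line has $m\le2$ and meets $\Delta$. Elsewhere it meets lines of total multiplicity at least 3, with at most 2 at any one point.} This covers the double lines of a nodal cubic (Lemma~\ref{lem:incidence}), the rulings of the smooth quadrics at nodes and pivots, and the fifth line of a bridge. Here $\omega(C)\ge1+3/2$.
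\item \emph{The line is simple and meets $R$ in at least three points.} A simple line of an irreducible cubic does so, since it meets total multiplicity 10, with at most 4 at a point. So do the lines of corners, the lines of the planes at Eckardt points, and the fibers of tubes. The two remaining lines of a tube over $C'$ do so because $\omega(C')>2$. Here $\omega(C)\ge3$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:ample}
The divisor $D_c=K_{X_i}+cB_i$ is ample for $c_i<c\le c_{i+1}$.
\end{lemma}

\begin{proof}
For $i=0$ it is $9c-1$ times the hyperplane class. Let $i\ge1$. By \eqref{eq:crepant},
\begin{equation}\label{eq:pullback}
D_{c_i}=f_i^*(K_{X_{i-1}}+c_iB_{i-1}),
\end{equation}
and $B_i$ is $f_i$-ample. By induction the divisor in parentheses is ample. So $D_{c'}$ is ample for some $c'$ with $c_i<c'<c$.

Now $D_c=D_{c'}+(c-c')B_i$ is positive on every curve that is not a line. On a line of multiplicity $m$, its degree is an affine function of $c$. This function is positive at $c'$, and at $1/m$ by Lemma~\ref{lem:lines}. Since $c'<c\le1/\nu_i\le1/m$, it is positive at $c$. Finally, on each component $Z$,
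\[
D_c^2\cdot Z=D_c\cdot D_{c'}|_Z+(c-c')\,D_c\cdot B_i|_Z>0.
\]
The Nakai--Moishezon criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Lemmas~\ref{lem:slc} and~\ref{lem:ample} and (K1), each local family is stable at weight $c_{i+1}$, after shrinking its base. Lowering the weight keeps the fibers slc, and $K_i+c_i\cB_i$ is relatively nef by \eqref{eq:crepant} and induction. So the family is stable on all of $(c_i,c_{i+1}]$.

The bases of these families form an \'etale cover of $Y_i$, and over $Y_\times$ each family is the universal one. By (K3) the identifications over $Y_\times$ extend to the overlaps. They satisfy the cocycle condition because they do so generically. The families are polarized by a multiple of $K_i+c\cB_i$, so they descend to $Y_i$.

(2) By (K2) we obtain a morphism from $Y_i$ onto the closure of $Y_\times$ in the moduli space. It is injective on $Y_\times$, since the labeled lines determine the marking, so it is birational. As $Y_i$ is smooth and projective, it remains to show that the morphism has finite fibers.

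Fix the isomorphism class of $(X_i,B_i)$. Choose a component, contract some curves of $\Delta$ on it to obtain a normal surface, and record the images of the remaining curves of $\Delta+B_i$. This has only finitely many outcomes. By Section~\ref{sec:blowups} they include the components of $X_0$ with their lines and axes. They also include the plane $\Pi(\two,\two)$ of each unbroken bridge, with its fifth line.

An irreducible $X_0$ determines a point of $M$, and so leaves finitely many choices for $o$. The planes of a reducible $X_0$ leave finitely many choices for each $r_j$ up to scaling, and again finitely many for $o$. This suffices if $i\le1$. If $i\ge2$, fix one such $o$. Each ratio $(t_a:t_b)$ at $\tilde o$ is $0$, or $\infty$, or the parameter $\tau$ of an unbroken bridge. In the last case the four lines \eqref{eq:four} form a projective frame, in which the fifth line \eqref{eq:fifth} determines $\tau$. So there are finitely many choices for the ratios, and they determine $\tilde o$.

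(3) By (1) and (2), neither the moduli space nor its family changes within $(c_i,c_{i+1}]$. Each of the five blowups adds components to some fibers, so each of $c_1,\dots,c_5$ is a wall.

The morphism $X_i\to X_{i-1}$ has connected fibers and a reduced source. Its target is slc, hence seminormal. Thus $f_{i*}\cO_{X_i}=\cO_{X_{i-1}}$, and \eqref{eq:pullback} shows that $(X_{i-1},c_iB_{i-1})$ is the stable model of $(X_i,c_iB_i)$. By construction $f_i$ lies over $\wY\to\oY$ if $i=2$, and over the identity otherwise.

(4) The types of the components were found in Section~\ref{sec:blowups}. By the time we reach $X_4$, the nodes are resolved, and each component has been blown up once at every point of its original gluing curve that lies on two or more distinct lines. This gives the last column of Table~\ref{tab:components}. It remains to count the double lines of $X_3$ and their crossings. Each broken bridge contains two double lines and no crossing.

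Suppose $X_0$ is irreducible. A node lies on $8-2k$ double lines, and its quadric carries $2(k-1)$ more, which makes 6. For two nodes, the double lines through them cross $8-2k$ times on the cubic. The corresponding double rulings cross twice on each of the other $k-2$ quadrics. This makes 4.

Suppose $X_0$ is reducible. A repeated entry of $r_1$ gives two double lines for each of the six pivots on the other axes, one on a plane and one on the quadric at the pivot. This makes 12. Repeated entries of $r_1$ and $r_2$ give one crossing on $\Pi(r_1,r_2)$ and one on each of the three quadrics along the third axis. This again makes 4.
\end{proof}

\end{document}
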